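\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\K}{\mathbb K}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ot}{\otimes}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ptr}{\operatorname{ptr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\HcA}{\mathrm{Hc}(\mathfrak A(w))}

\begin{document}
\title{Ribbon categories generated by lattice models without closability}
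\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every invertible matrix solution of the constant Yang--Baxter
equation over an algebraically closed field of characteristic not two is
realized faithfully in an abelian ribbon category, and gives link invariants
by a state sum. The same holds for face models on strongly connected graphs.
This removes the closability hypothesis from the constructions of Reshetikhin
and Hayashi. Examples show that the conditions on the field and on the graph
cannot be dropped.
\end{abstract}
\maketitle

\section{Introduction}

A lattice model $w$ without spectral parameter, of vertex or face type, gives
representations of the braid groups. To pass from braids to links one must be
able to close a strand. Turaev \cite{Tu} assumes for this purpose an
enhancement of $w$. Hayashi \cite[Theorem 6.5]{Ha}, extending work of
Reshetikhin \cite{Re} on vertex models (see also \cite{Ma}), proved that no
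such datum is needed when $w$ is \emph{closable}, that is, when the partial
transposes of $w$ and $w^{-1}$ are invertible. Over an algebraically closed
field of characteristic not two, the Hopf closure $\HcA$ of the FRT face
algebra then has a ribbon functional, so its finite-dimensional comodules form
a ribbon category. Closability is necessary for the edge space to be a comodule
of a coquasitriangular Hopf face algebra with braiding $w$. However, it fails
for models as basic as the Ising $R$-matrix.

Our first aim is to construct the ribbon category without closability. We only
assume that the graph is strongly connected. This holds for all vertex models
and for each connected component of a closable face model. We prove that the
equation $\Tr_2(w(1\ot\mu))=1$ always has a solution, and that all its
solutions define the same partial trace on braids (Theorem \ref{trace}). After
choosing a square root of one operator, we obtain a ribbon category with
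explicit morphism spaces, together with a state sum for its link invariants
(Theorem \ref{ribbon}). Our main result, Theorem \ref{main}, maps this category
faithfully into an abelian ribbon category. The latter consists of bimodules
with extra structure over a continuous regular ring, which replaces the algebra
of functions on the vertex set. For closable models we recover Hayashi's
invariants.

Our second aim is to show that the remaining hypotheses are needed. In
particular, we give a closable vertex model in characteristic two for which
$\HcA$ has no ribbon functional. We also give a model to which our theorem
applies, although it has no Turaev enhancement with $\mu$ invertible.

The earlier results known to us on models which need not be closable concern
special classes: dimension two \cite{AHKO}, charge-conserving operators
\cite{GR}, unitary operators \cite{CL}, and operators built from a given
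braided fusion category \cite{Ga}. Our basic tool is adapted from Etingof and
Penneys \cite{EP}. They observed that the last strand of a quotient of two
permutation braids can be closed by a Markov move, and combined this with a
growth bound to prove rigidity. Their theorem, like its variant in \cite{Mc},
starts from a candidate for the dual object inside the category. Here there is
no candidate. We insert an arbitrary morphism between the two braids and
estimate a rank, and this produces the trace from which duals are built.

Section 2 attaches a braided category to $w$. Sections 3 and 4 contain the
partial trace and the ribbon category. Sections 5 and 6 treat the continuous
ring and the abelian category, and Section 7 contains the examples.

\medskip\noindent
\emph{Notation.}
The ground field $\K$ is arbitrary unless stated otherwise. Categories and
functors are $\K$-linear, and monoidal functors are strong. A \emph{tensor
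category} is a rigid abelian monoidal category with $\End(\mathbf 1)=\K$,
finite-dimensional morphism spaces and objects of finite length \cite{EGNO}.
The braid group on $n$ strands is $B_n$.

\section{Lattice models and braided categories}

Let $\G$ be a finite oriented graph with vertex set $\V$, edge set $\G^1$ and
adjacency matrix $\Gamma$. Let $V^n_{ij}$ be the vector space whose basis is
the set of paths of length $n\ge0$ from $i$ to $j$. Put
\[
 V^n=\bigoplus_{i,j}V^n_{ij},\qquad E_n=\prod_{i,j}\End(V^n_{ij}),
\]
and write $1_n$ for the unit of $E_n$. For $x\in E_m$ and $y\in E_n$, the
operator $x\ot y\in E_{m+n}$ applies $x$ to the first $m$ edges of a path and
$y$ to the last $n$. A \emph{star-triangular face model} is an invertible
$w\in E_2$ such that the operators $w_i=1_{i-1}\ot w\ot1_{n-i-1}$ satisfy the
braid relations. We denote the resulting representations by
$\rho_n:\K B_n\to E_n$. A \emph{vertex model} is the case $\#\V=1$.

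Write $w^{pr}_{qs}$ for the coefficient of the path $(p,r)$ in $w(q,s)$. For
$i,j\in\V$, arrange these numbers in a matrix as follows. Its rows are the
pairs $(p,q)$ of edges with a common source and with ranges $i,j$. Its columns
are the pairs $(r,s)$ with sources $i,j$ and a common range. The model is
\emph{closable} if all these matrices, for $w$ and for $w^{-1}$, are invertible
\cite[Section 3]{Ha}.

\begin{lem}
If $w$ is closable, every connected component of $\G$ is strongly connected.
\end{lem}
\begin{proof}
The matrices above are square, so $\Gamma^T\Gamma=\Gamma\Gamma^T$. In
particular $\sum_j\Gamma_{ij}^2=\sum_j\Gamma_{ji}^2$. Sum this over the set $J$
of vertices $i$ reachable from a given vertex. Since no edge leaves $J$, no
edge enters $J$. Hence $J$ is a connected component.
\end{proof}

\emph{Until the end of Section 6, $\G$ is strongly connected and has at least
one edge, and $w$ is any star-triangular face model on $\G$.} By the
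Perron--Frobenius theorem there are positive real numbers $\beta$ and $\eta_i$
with $\sum_i\eta_i\Gamma_{ij}=\beta\eta_j$. Thus
$\sum_i\eta_i\dim V^n_{ij}=\beta^n\eta_j$, and there is a constant $\kappa_0$
such that
\begin{equation}\label{growth}
 \kappa_0^{-1}\beta^n\le\sum_i\dim V^n_{ij}\le\dim V^n\le\kappa_0\beta^n
 \qquad(n\ge0,\ j\in\V).
\end{equation}

Define $c_{m,n}\in\rho_{m+n}(B_{m+n})$ by $c_{0,n}=c_{n,0}=1_n$, $c_{1,1}=w$ and
\begin{equation}\label{hex}
 c_{l+m,n}=(c_{l,n}\ot1_m)(1_l\ot c_{m,n}),\qquad
 c_{l,m+n}=(1_m\ot c_{l,n})(c_{l,m}\ot1_n).
\end{equation}
Let $C_n$ be the algebra of all $x\in E_n$ such that
\begin{equation}\label{nat}
 c_{n,1}(x\ot1_1)=(1_1\ot x)c_{n,1},\qquad
 c_{1,n}(1_1\ot x)=(x\ot1_1)c_{1,n}.
\end{equation}
It contains $\rho_n(B_n)$ and is unchanged when $w$ is replaced by $w^{-1}$.
Since $\G$ is connected, $C_0=\K$. By \eqref{hex}, for $x\in C_m$ and
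$y\in C_n$ we have $x\ot y\in C_{m+n}$ and $c_{m,n}(x\ot y)=(y\ot x)c_{m,n}$.
So we get a strict braided category $\cC$ with objects $n\ge0$, with
$\End(n)=C_n$, and with no nonzero morphisms between distinct objects.

We call a family of subalgebras $S_n\subset C_n$ \emph{admissible} if
$\rho_n(B_n)\subset S_n$ and $S_m\ot S_n\subset S_{m+n}$. For such a family and
$l\ge m\ge1$, an element of $S_{l+m}$ is \emph{$m$-elementary} if it has the
form
\[
 (a\ot1_m)(1_{l-m}\ot c_{m,m})(b\ot1_m)\qquad(a,b\in S_l).
\]

\begin{lem}\label{triangle}
Let $(S_n)$ be admissible, $x\in S_{n+m}$ and $m,r\ge1$. There are
$u_i,v_i\in S_{rm+n+m}$ $(0\le i\le r)$ such that $u_iv_i=1_{rm}\ot x$, and
$u_iv_j$ is $m$-elementary for $i<j$.
\end{lem}
\begin{proof}
Put $v_i=1_{(r-i)m}\ot c_{im+n,m}$ and $u_i=(1_{rm}\ot x)v_i^{-1}$. Let $i<j$
and $d=jm+n$. Then $u_i=1_{(r-j+1)m}\ot y$ with $y\in S_d$. Therefore
\[
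 u_iv_j=1_{(r-j)m}\ot\bigl((1_m\ot y)c_{d,m}\bigr)
       =1_{(r-j)m}\ot\bigl(c_{d,m}(y\ot1_m)\bigr).
\]
Now use $c_{d,m}=(c_{d-m,m}\ot1_m)(1_{d-m}\ot c_{m,m})$.
\end{proof}

\section{Partial traces}

For an edge $p$, let $\iota_p:V^n\to V^{n+1}$ append $p$ to a path, with value
$0$ if this is impossible. Let $\pi_p:V^{n+1}\to V^n$ delete the last edge if
it is $p$, with value $0$ otherwise. For $\mu\in E_1$, define
$t_\mu:E_{n+1}\to E_n$ by
\[
 t_\mu(x)=\sum_{p\in\G^1}\pi_p\,x\,(1_n\ot\mu)\,\iota_p .
\]
For a vertex model, this is the trace of $x(1_n\ot\mu)$ over the last factor.
For $a,b\in E_n$, $y\in E_s$ and $\nu\in E_1$, the definition gives
\begin{gather}
 t_\mu\bigl((a\ot1_1)x(b\ot1_1)\bigr)=a\,t_\mu(x)\,b,\qquad
 t_\mu(y\ot x)=y\ot t_\mu(x),\label{tight}\\
 t_\mu\bigl(x(1_n\ot\nu)\bigr)=t_{\nu\mu}(x),\qquad
 \Tr t_\mu(x)=\Tr\bigl(x(1_n\ot\mu)\bigr).\label{weight}
\end{gather}

We say that a linear map between spaces of operators has \emph{length at most
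$h$} if it can be written as $x\mapsto\sum_{\alpha=1}^hP_\alpha xQ_\alpha$ with
$\K$-linear maps $P_\alpha,Q_\alpha$. Length is subadditive under sums and
submultiplicative under composition. For every $n$, the map $t_\mu$ has length
at most $\#\G^1$. So does $x\mapsto x\ot1_1=\sum_p\iota_px\pi_p$, and so does
$x\mapsto1_1\ot x$.

\begin{lem}\label{vanish}
Let $(S_n)$ be admissible, and fix $m\ge1$ and $e\ge0$. Suppose that linear
maps $\Phi_l:S_{l+m}\to E_{l+e}$ $(l\ge0)$ satisfy the following conditions.
\begin{enumerate}
\item[(a)] Their lengths are bounded by a number $h$ independent of $l$.
\item[(b)] $\rank\Phi_{s+l}(1_s\ot x)=\rank(1_s\ot\Phi_l(x))$ for all $s,l,x$.
\item[(c)] They vanish on $m$-elementary elements.
\end{enumerate}
Then $\Phi_l=0$ for all $l$.
\end{lem}
\begin{proof}
Suppose $\Phi_n(x)\ne0$. Take $u_i,v_i$ from Lemma \ref{triangle}, put $s=rm$,
and consider the block matrix $H=[\Phi_{s+n}(u_iv_j)]_{0\le i,j\le r}$. By (a),
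$H$ is a sum of $h$ products of a column $[P_\alpha u_i]_i$ and a row
$[v_jQ_\alpha]_j$. Hence $\rank H\le h\dim V^{s+n+m}$.

By (c), $H$ is block triangular. The operator $\Phi_n(x)$ is nonzero on the
paths starting at some vertex $k$. By (b), the rank of each diagonal block of
$H$ is thus at least the number of paths of length $s$ ending at $k$. Now
\eqref{growth} gives
\[
 (r+1)\kappa_0^{-1}\beta^s\le\rank H\le h\kappa_0\beta^{s+n+m},
\]
which is false for large $r$.
\end{proof}

\begin{thm}\label{trace}
\textup{(1)} If $t_\nu(w)=0$, then $t_\nu$ vanishes on $C_{n+1}$ for all
$n\ge0$.

\textup{(2)} There is $\mu\in E_1$ with $t_\mu(w)=1_1$. The restriction $\tau$
of $t_\mu$ to $C_{n+1}$ does not depend on its choice.

\textup{(3)} We have $\tau(C_{n+1})\subset C_n$.

\textup{(4)} The operator $D=\tau(w^{-1})\in C_1$ is invertible. If
$t_\nu(w)=a\in C_1$, then
\begin{equation}\label{compare}
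 t_\nu(x)=\tau\bigl(x(1_n\ot a)\bigr)\quad(x\in C_{n+1}),\qquad
 t_\nu(w^{-1})=aD.
\end{equation}
\end{thm}
\begin{proof}
(1) By \eqref{tight}, Lemma \ref{vanish} applies to $\Phi_l=t_\nu$ with $m=1$.

(2) Reversing all edges and paths gives another star-triangular model on a
strongly connected graph. Its partial traces correspond to partial traces
$t'_\nu$ over the first edge for $w$. By \eqref{tight} and \eqref{weight},
\[
 \Tr\bigl(t_\mu(w)\nu\bigr)=\Tr\bigl(w(\nu\ot\mu)\bigr)
 =\Tr\bigl(t'_\nu(w)\mu\bigr).
\]
The form $\Tr(\mu\nu)$ on $E_1$ is nondegenerate. If $\nu$ is orthogonal to the
subspace $\{t_\mu(w)\mid\mu\in E_1\}$, then $t'_\nu(w)=0$. Part (1) for the
reversed model gives $t'_\nu(1_1)=0$, and so $\Tr\nu=0$. Thus every such $\nu$
is orthogonal to $1_1$, and $1_1$ lies in the subspace. The independence of the
choice follows from (1).

(3) For $x\in C_{l+1}$ put
\begin{align*}
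 \Phi_l(x)&=c_{l,1}(\tau(x)\ot1_1)-(1_1\ot\tau(x))c_{l,1},\\
 \Psi_l(x)&=c_{1,l}(1_1\ot\tau(x))-(\tau(x)\ot1_1)c_{1,l}.
\end{align*}
Their lengths are at most $2(\#\G^1)^2$. By \eqref{hex} and \eqref{tight},
\begin{align*}
 \Phi_{s+l}(1_s\ot x)&=(c_{s,1}\ot1_l)(1_s\ot\Phi_l(x)),\\
 \Psi_{s+l}(1_s\ot x)&=(1_s\ot\Psi_l(x))(c_{1,s}\ot1_l).
\end{align*}
For a $1$-elementary element $x=(a\ot1_1)w_l(b\ot1_1)$ we have
$\tau(x)=ab\in C_l$, so both maps vanish on $x$. By Lemma \ref{vanish} they
vanish identically.

(4) By \eqref{weight}, both sides of the first formula in \eqref{compare} are
partial traces with some weight. They agree on $w$, because
$w^{\pm1}(1_1\ot a)=(a\ot1_1)w^{\pm1}$. So the formula follows from (1), and
$x=w^{-1}$ gives the second one. Finally, (2) and (3) for the model $w^{-1}$
provide $\nu$ with $t_\nu(w^{-1})=1_1$ and $a=t_\nu(w)\in C_1$. Then $aD=1_1$.
\end{proof}

\section{Ribbon categories and link invariants}

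A \emph{twist} of $w$ is an element $\theta\in C_1$ with $\theta^2=D^{-1}$. The
following square root argument is the one used in \cite[Theorem 6.5]{Ha}.

\begin{lem}\label{root}
If $\operatorname{char}\K\ne2$, then $w$ has a twist after a finite extension
of $\K$.
\end{lem}
\begin{proof}
The operator $D$ is unchanged by field extension. Adjoin its eigenvalues and
their square roots. In each local factor of the algebra $\K[D]\subset C_1$, the
element $D^{-1}$ is then of the form $\alpha^2(1+z)$ with $\alpha\in\K^\times$
and $z$ nilpotent. The binomial series for $(1+z)^{1/2}$ has coefficients in
$\mathbb Z[1/2]$, so it gives a square root.
\end{proof}

Fix a twist $\theta$. By Theorem \ref{trace} and \eqref{weight} there is
$\mu\in E_1$ with $t_\mu(w)=\theta$. Write $t=t_\mu$. By \eqref{compare}, $t$
maps $C_{n+1}$ into $C_n$, this map does not depend on $\mu$, and
\begin{equation}\label{markov}
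 t(w^{\pm1})=\theta^{\pm1}.
\end{equation}
Let $\theta_n=\rho_n(\Delta_n^2)\,\theta^{\ot n}$, where $\Delta_n^2$ is the
full twist of $B_n$. These elements commute with $\rho_n(B_n)$ and satisfy
\begin{equation}\label{balance}
 \theta_{m+n}=c_{n,m}c_{m,n}(\theta_m\ot\theta_n).
\end{equation}
Since $c_{n,m}c_{m,n}$ commutes with $C_m\ot C_n$, the algebras
\[
 C_n^\theta=\{x\in C_n\mid x\theta_n=\theta_nx\}
\]
form an admissible family. They define a subcategory $\cC^\theta$ of $\cC$,
which is balanced with twists $\theta_n$.

We use the following theorem of Joyal, Street and Verity \cite{JSV}. A
\emph{trace} on a balanced category $\mathcal A$ is a family of maps
$\Tr^U:\Hom(P\ot U,Q\ot U)\to\Hom(P,Q)$, natural in $P,Q$ and dinatural in $U$,
such that
\begin{gather*}
 \Tr^{\mathbf 1}=\mathrm{id},\qquad\Tr^{U\ot U'}=\Tr^U\Tr^{U'},\\
 \Tr^U(y\ot x)=y\ot\Tr^U(x),\qquad\Tr^U(c_{U,U}^{\pm1})=\theta_U^{\pm1}.
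\end{gather*}
(The third axiom is written in \cite{JSV} with $y$ on the right. The two forms
are equivalent by conjugation with the braiding.) Given a trace, there is a
ribbon category $\operatorname{Int}\mathcal A$ containing $\mathcal A$ as a
full balanced subcategory, in which every object is isomorphic to $P\ot Q^*$
with $P,Q\in\mathcal A$, and whose right partial trace restricts to $\Tr$.
Every trace-preserving balanced functor from $\mathcal A$ to a ribbon category
extends, up to isomorphism, to a ribbon functor on
$\operatorname{Int}\mathcal A$.

\begin{prop}\label{traced}
The iterates $t^m$ form a trace on $\cC^\theta$.
\end{prop}
\begin{proof}
We first show that $t(C^\theta_{l+1})\subset C^\theta_l$. Put
$\Phi_l(x)=\theta_lt(x)-t(x)\theta_l$. Since $t(x)\in C_l$, equation
\eqref{balance} gives
\[
 \Phi_{s+l}(1_s\ot x)=c_{l,s}c_{s,l}(\theta_s\ot1_l)(1_s\ot\Phi_l(x)).
\]
If $x$ is $1$-elementary, then $t(x)=a(1_{l-1}\ot\theta)b$ lies in
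$C_l^\theta$. So Lemma \ref{vanish}, applied to the family $(C_n^\theta)$,
gives $\Phi_l=0$.

Next we prove $t^m(c_{m,m})=\theta_m$ by induction. We have
\[
 c_{m+1,m+1}=(1_m\ot c_{m,1}\ot1_1)(c_{m,m}\ot w)(1_m\ot c_{1,m}\ot1_1).
\]
By \eqref{markov} and the braid relation,
\begin{align*}
 t(c_{m+1,m+1})&=(1_m\ot c_{m,1})(c_{m,m}\ot\theta)(1_m\ot c_{1,m})\\
 &=(1_m\ot\theta\ot1_m)(c_{1,m}\ot1_m)(1_1\ot c_{m,m})(c_{m,1}\ot1_m).
\end{align*}
Applying $t^m$ gives $(1_m\ot\theta)c_{1,m}(1_1\ot\theta_m)c_{m,1}=\theta_{m+1}$.
The same computation for $w^{-1}$ and $\theta^{-1}$ gives
$t^m(c_{m,m}^{-1})=\theta_m^{-1}$.

For dinaturality, fix $y\in C_m^\theta$ and apply Lemma \ref{vanish} to
\[
 \Phi_l(x)=t^m\bigl((1_l\ot y)x-x(1_l\ot y)\bigr)\qquad(x\in C^\theta_{l+m}).
\]
Conditions (a) and (b) are clear. By \eqref{tight}, condition (c) reduces to
\[
 \Phi_m(c_{m,m})=t^m\bigl(c_{m,m}(y\ot1_m)-(y\ot1_m)c_{m,m}\bigr)
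 =\theta_my-y\theta_m=0 .
\]
The other axioms follow from the definition and \eqref{tight}.
\end{proof}

\begin{thm}\label{ribbon}
For every twist $\theta$ of $w$ there is a ribbon category $\cR(w,\theta)$ with
an object $X$ such that $\End(X^{\ot n})=C_n^\theta$, $c_{X,X}=w$ and
$\theta_X=\theta$. Let $\mu\in E_1$ be any solution of $t_\mu(w)=\theta$, and
let $i$ be any vertex. The invariant of the blackboard-framed closure of
$b\in B_n$, colored by $X$, is
\begin{equation}\label{state}
 I(b)=\Tr\Bigl(\rho_n(b)\,\mu^{\ot n}\Bigm|\bigoplus\nolimits_jV^n_{ij}\Bigr).
\end{equation}
\end{thm}
\begin{proof}
Take $\cR(w,\theta)=\operatorname{Int}\cC^\theta$, and let $X$ be the object
$1$. This category is $\K$-linear, since its operations are composed from those
of $\cC^\theta$ and the trace. The invariant is the scalar
$t^n(\rho_n(b))\in C_0$. By the definition of $t_\mu$, its component at the
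vertex $i$ is \eqref{state}.
\end{proof}

\begin{cor}\label{turaev}
Let $\alpha\in\K^\times$. The equations $t_\mu(w^{\pm1})=\alpha^{\pm1}1_1$ have
a common solution if and only if $D=\alpha^{-2}1_1$. For every solution,
$\alpha^{-e(b)}I(b)$ is an invariant of oriented links, where $e(b)$ is the
exponent sum of $b$.
\end{cor}
\begin{proof}
The first assertion follows from Theorem \ref{trace}. For the second, take
$\theta=\alpha1_1$. Conjugation invariance follows from Proposition
\ref{traced}, and invariance under stabilization from \eqref{markov}.
\end{proof}

\noindent\emph{Remark.}
(1) Turaev \cite{Tu} also requires that $\mu\ot\mu$ commute with $w$. Corollary
\ref{turaev} does not need this condition, and Proposition \ref{noenh} shows
that it cannot always be met.

(2) Suppose that $w$ is closable and that $\HcA$ has a ribbon functional. The
twist $\theta$ of the comodule $V^1$ lies in $C_1$, by naturality of the
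braiding. The forgetful functor to $\K^{\V}$-bimodules is monoidal, so the
categorical partial trace over $V^1$ is $t_\nu$ for some $\nu\in E_1$. As in
any ribbon category, $t_\nu(w^{\pm1})=\theta^{\pm1}$. By \eqref{compare},
$\theta$ is a twist of $w$, and \eqref{state} is the invariant $I_w$ of
\cite[Section 6]{Ha}.

\section{The continuous ring of a lattice model}

We recall some facts on von Neumann regular rings from
\cite[Chapters 1, 9, 16 and 19]{Go}. A \emph{pseudo-rank function} on such a
ring $R$ is a map $N:R\to[0,1]$ with $N(1)=1$ and $N(ab)\le N(a),N(b)$, which is
additive on orthogonal idempotents. It is a \emph{rank function} if $N(a)>0$
for $a\ne0$.
\begin{enumerate}
\item[(R1)] All $R$-modules are flat, and finitely generated submodules of
projective modules are direct summands. Finitely generated projective modules
are direct sums of principal right ideals. A rank function defines an additive
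function $\rk$ on these modules, with $\rk(aR)=N(a)$.
\item[(R2)] Suppose that a rank function $N$ is the only pseudo-rank function
on $R$. Then the completion of $R$ in the metric $N(a-b)$ is a simple regular
ring. On it, $N$ extends to a rank function, which is again the only
pseudo-rank function. If $P,Q$ are finitely generated projective modules over
the completion and $\rk P\le\rk Q$, then $P$ embeds in $Q$.
\end{enumerate}
The rank of a homomorphism is the rank of its image. It is subadditive, and the
rank of a triangular matrix is at least the sum of the ranks of its diagonal
entries.

Fix a vertex $o$ and normalize $\eta_o=1$. Put $A_n=\prod_i\End(V^n_{io})$.
Embed $A_n$ in $A_{n+1}$ by $a\mapsto1_1\ot a$, and let $A=\bigcup_nA_n$. This
is a regular ring with the rank function
\[
 N(a)=\beta^{-n}\sum_i\eta_i\rank(a|V^n_{io})\qquad(a\in A_n).
\]
Along large multiples of the period of $\Gamma$, the inclusions are given by
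one primitive matrix. By the Perron--Frobenius theorem, $N$ is therefore the
only pseudo-rank function on $A$. Let $M$ be the completion of $A$. Results of
the following kind are known (cf.\ \cite{Go2}); we give a proof for our case.

\begin{lem}\label{center}
The center of $M$ is $\K$.
\end{lem}
\begin{proof}
Let $x$ be an operator on a finite-dimensional space $W$. We claim that there
are a scalar $\zeta$ and an operator $a$ with
$\rank(x-\zeta)\le3\rank[a,x]$. Choose a subspace $U$ maximal subject to
$\dim(U+xU)=2\dim U$, and a complement $W'$ of $U+xU$. By maximality,
$xv\in\K v+U+xU$ for all $v\in W'$. So the compression of $x$ to $W'$ is a
scalar $\zeta$, and the image of $x-\zeta$ lies in $U+xU+x^2U$. If $a$ is zero
on $U$ and the identity on $xU$, then $[a,x]$ is injective on $U$. This proves
the claim.

Let $z\in M$ be central, and take $x\in A_n$ with
$N(z-x)<\varepsilon=1/(7\#\V)$. Then $N([a,x])<2\varepsilon$ for all $a$. Some
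simple factor of $A_n$ has a unit $e$ with $N(e)\ge1/\#\V$. In this factor the
claim gives $\zeta$ with $N((x-\zeta)e)<6\varepsilon$. Hence
$N(z-\zeta)<7\varepsilon+1-N(e)\le1$, and $z-\zeta$ is not invertible. The
center of a simple ring is a field, so $z=\zeta$.
\end{proof}

For $x\in E_n$, let $\bar x\in A_n$ be its restriction. Put
$T_n=\overline{c_{1,n}}\in A_{n+1}$ and $g=\bar w$. Since
$T_{n+1}=T_n\,\overline{w\ot1_n}$ and the last factor commutes with $A_n$, the
formula
\[
 \lambda(a)=T_naT_n^{-1}\qquad(a\in A_n)
\]
defines an endomorphism of $A$. It preserves $N$, so it extends to $M$. By
\eqref{nat} and \eqref{hex},
\begin{equation}\label{shift}
 \lambda(\bar x)=\overline{x\ot1_1}\quad(x\in C_n),\qquad
 T_{n+1}=g\lambda(T_n).
\end{equation}

\begin{lem}\label{faithful}
The map $x\mapsto\bar x$ is injective on $C_n$, and its image commutes with
$\lambda^n(M)$.
\end{lem}
\begin{proof}
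Suppose that $x\in C_n$ vanishes on the paths ending at $j$. Then so do
$1_1\ot x$ and its conjugate $x\ot1_1$. Hence $x$ vanishes on the paths ending
at $i$ whenever there is an edge from $i$ to $j$. Strong connectivity gives the
injectivity.

By \eqref{shift} and \eqref{hex}, $\lambda^n$ acts on $A_l$ as conjugation by
$\overline{c_{n,l}}$. This conjugation sends $\overline{x\ot1_l}$ to $\bar x$,
and $\overline{x\ot1_l}$ commutes with $A_l$. So $\bar x$ commutes with
$\lambda^n(A)$, and by continuity with $\lambda^n(M)$.
\end{proof}

Let $Y$ be the $M$-bimodule $M$ with the actions $a\cdot y\cdot b=ay\lambda(b)$.

\begin{prop}\label{finite}
As a right module, $Y$ is finitely generated and projective. No proper finitely
generated right submodule of $Y$ contains $A$.
\end{prop}
\begin{proof}
\emph{Step 1: finitely generated submodules of $Y$ are projective.}
A homomorphism $\pi:M^k\to Y$ is continuous. So the matrices with columns in
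$\operatorname{Ker}\pi$ form a closed right ideal $J$ of the complete regular
ring $\operatorname{Mat}_k(M)$. Choose an increasing sequence of idempotents in
$J$ whose ranks tend to the supremum of the ranks on $J$. It is a Cauchy
sequence. Its limit is an idempotent of maximal rank in $J$, and therefore
generates $J$. Thus $\operatorname{Ker}\pi$ is a direct summand.

\emph{Step 2: a rank estimate.}
The simple right $A_{n+1}$-module at the vertex $i$ has rank
$\beta^{-n-1}\eta_i$. Its restriction to $A_n$ has rank at most
$\beta^{-n}\sum_j\Gamma_{ij}\eta_j$. So restriction multiplies ranks by at most
a constant $\kappa$ independent of $n$. The same is true for restriction along
$\lambda:A_n\to A_{n+1}$, which is conjugate to the inclusion. It follows that
$Y_n=A_{n+1}\lambda(M)$ has rank at most $\kappa$. It also follows that, for
$x\in A_{n+1}$, the cyclic $A_n$-module $x\lambda(A_n)\subset xA_{n+1}$ has
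rank at most $\kappa N(x)$. Write the annihilator of its generator as
$(1-f)A_n$ with $f$ idempotent. Then
\begin{equation}\label{PP}
 x=x\lambda(f),\qquad N(f)\le\kappa N(x).
\end{equation}

\emph{Step 3: if the image of $\pi:M^k\to Y$ contains $A$, then $\pi$ is onto.}
Write $y\in Y$ as $\sum_jx_j$ with $x_j\in A$ and $\sum_jN(x_j)<\infty$. Choose
$f_j$ for $x_j$ as in \eqref{PP}, and $b_j$ with $\pi(b_j)=x_j$. Then
$\sum_jb_jf_j$ converges in $M^k$, and $\pi$ maps it to $y$.

\emph{Step 4: such a $\pi$ exists.}
Write $Y_{n+1}=Y_n\oplus Q_n$. By Step 2 there is $n_0$ with
$\sum_{n\ge n_0}\rk Q_n\le1$. By (R2) there are orthogonal idempotents
$e_n\in M$ with $e_nM\cong Q_n$ for $n\ge n_0$. Let $y_n\in Q_n$ correspond to
$e_n$. Then $y_n=y_n\lambda(e_n)$, so $y=\sum_ny_n$ converges and
$y\lambda(e_n)=y_n$. Hence the finitely generated module $Y_{n_0}+y\lambda(M)$
contains every $Y_n$, and so contains $A$.
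\end{proof}

Let $\cB$ be the category of $M$-bimodules, with $\K$ acting centrally, which
are finitely generated and projective as right modules. By (R1) it is abelian,
and $\ot=\ot_M$ is exact in each variable. We write $\rk$ for the rank as a
right module. For $0\ne Q\in\cB$, the map $a\mapsto\rk(aQ)/\rk Q$ is a
pseudo-rank function on $M$, so it equals $N$. Therefore
\begin{equation}\label{mult}
 \rk(P\ot Q)=\rk P\cdot\rk Q .
\end{equation}

Let $X\in\cB$ be $M$ with the actions $a\cdot y\cdot b=\lambda(a)yb$. It has
rank $1$. We identify $X^{\ot n}$ with $M$, the left action being given by
$\lambda^n$, through the maps $y\ot z\mapsto\lambda^n(y)z$ on
$X^{\ot m}\ot X^{\ot n}$. By \eqref{shift} and Lemma \ref{faithful}, there is a
faithful monoidal functor
\[
 F:\cC\to\cB,\qquad F(n)=X^{\ot n},\qquad F(x)y=\bar xy .
\]

By Proposition \ref{finite}, $Y\in\cB$. Put $\delta=\rk Y$. The bimodule
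$X\ot Y$ is $M$ with both actions given by $\lambda$. The maps
$\ev:Y\ot X\to M$, $a\ot b\mapsto ab$, and $\coev=\lambda:M\to X\ot Y$ make $Y$
a left dual of $X$. For $\gamma:Z\ot X\to X\ot Z$ define the \emph{mate}
\[
 \gamma^\flat=(\ev\ot1)(1\ot\gamma\ot1)(1\ot\coev):Y\ot Z\to Z\ot Y .
\]
The next proposition says that $w$ becomes closable in $\cB$.

\begin{prop}\label{closable}
The mates $F(w)^\flat$ and $F(w^{-1})^\flat$ are invertible.
\end{prop}
\begin{proof}
They are the maps $Y\ot X\to X\ot Y$,
$a\ot b\mapsto\lambda(a)g^{\pm1}\lambda(b)$. Both bimodules have rank $\delta$,
so it suffices to prove surjectivity. Fix a sign and let $L$ be the image. As a
right module $X\ot Y$ is $Y$, and $Y/L$ is projective. By Proposition
\ref{finite}, it is therefore enough to show that every right $M$-linear map
$\phi:Y\to M$ with $\phi(L)=0$ vanishes on $A$.

Let $a\in A_n$ with $n\ge1$, and let $i,j$ run from $n$ to $n+r$. For the sign
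$+$, put $u_i=T_i$ and $v_i=T_i^{-1}a\in A_{i+1}$. If $i>j$, then
\[
 u_iv_j=\lambda(v_j)T_i=\lambda(v_j)\,g\,\lambda(T_{i-1})\in L .
\]
For the sign $-$, put $u_i=aT_i$ and $v_i=T_i^{-1}$. If $i<j$, then
\[
 u_iv_j=T_j^{-1}\lambda(u_i)=\lambda(T_{j-1}^{-1})\,g^{-1}\lambda(u_i)\in L .
\]
In both cases the matrix $[\phi(u_iv_j)]$ is triangular with diagonal entries
$\phi(a)$. As an endomorphism of $M^{r+1}$, it is the composite of
$(b_j)\mapsto\sum_jv_j\lambda(b_j)\in Y$ and $y\mapsto(\phi(u_iy))_i$. Hence
$(r+1)N(\phi(a))\le\delta$ for all $r$, and $\phi(a)=0$.
\end{proof}

\section{Abelian ribbon categories}

\begin{prop}\label{braided}
The functor $F$ factors as $\cC\to\cT_0\to\cB$, where $\cT_0$ is a braided
tensor category, the first functor is braided, and the second is exact,
faithful and monoidal.
\end{prop}
\begin{proof}
We omit $F$ from the notation for morphisms. For $\gamma:Z\ot X\to X\ot Z$ and
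$\gamma':Z'\ot X\to X\ot Z'$, the duality axioms give
\begin{gather}
 \begin{split}
 (1\ot\ev)(\gamma^\flat\ot1)&=(\ev\ot1)(1\ot\gamma),\\
 (1\ot\gamma^\flat)(\coev\ot1)&=(\gamma\ot1)(1\ot\coev),
 \end{split}\label{mate1}\\
 \bigl((\gamma\ot1)(1\ot\gamma')\bigr)^\flat
 =(1\ot\gamma'^\flat)(\gamma^\flat\ot1).\label{mate2}
\end{gather}
Let $\cZ$ be the category of pairs $(Z,\gamma_Z)$, with $Z\in\cB$ and
$\gamma_Z:Z\ot X\to X\ot Z$, such that
\begin{enumerate}
\item[(i)] $\gamma_Z$ and $\gamma_Z^\flat$ are invertible;
\item[(ii)] the iterates $\gamma_Z^{(n)}:Z\ot X^{\ot n}\to X^{\ot n}\ot Z$
satisfy $\gamma_Z^{(n)}(1\ot x)=(x\ot1)\gamma_Z^{(n)}$ for $x\in C_n$.
\end{enumerate}
Morphisms are the bimodule maps compatible with $\gamma$. By \eqref{mate2},
$\cZ$ is monoidal with $\gamma_{Z\ot Z'}=(\gamma_Z\ot1)(1\ot\gamma_{Z'})$. Since
$\ot$ is exact, kernels and cokernels inherit $\gamma$ together with (i) and
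(ii). So $\cZ$ is abelian. For the same reason its Drinfeld center $\cZ'$ is
abelian, and the faithful monoidal functor $\cZ'\to\cB$ is exact. We write the
half-braiding of $P\in\cZ'$ as $Z\ot P\to P\ot Z$.

Put $\gamma_X=w$ and $\gamma_Y=(w^{-1})^\flat$. By Proposition \ref{closable}
and \eqref{nat}, $X$ is an object of $\cZ$ and the elements of $C_n$ are
morphisms of $\cZ$. The map $\gamma_Y$ is invertible by the same proposition.
Its mate is the transpose of $w^{-1}$, so it is invertible too. By
\eqref{mate2} we have $\gamma_Y^{(n)}=(c_{1,n}^{-1})^\flat$, so \eqref{nat}
gives (ii). Thus $Y\in\cZ$. By \eqref{mate1} for $\gamma=w^{-1}$, the maps
$\ev$ and $\coev$ are morphisms of $\cZ$.

Condition (ii) for $x=w$ says that $\gamma_Z$ is itself a morphism of $\cZ$.
Hence the family $(\gamma_Z)_Z$ is a half-braiding on $X$. By (ii), the
elements of $C_n$ are morphisms of $\cZ'$, and we obtain a braided functor
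$\cC\to\cZ'$. Each $\gamma_Z^\flat$ is a composite of morphisms of $\cZ$. By
\eqref{mate2}, the inverses $(\gamma_Z^\flat)^{-1}$ form a half-braiding on
$Y$. By \eqref{mate1}, $\ev$ and $\coev$ are morphisms of $\cZ'$. So $X$ has a
dual in $\cZ'$.

Let $\cT_0$ be the full subcategory of dualizable objects of $\cZ'$. In a
braided category a left dual is also a right dual, so $\cT_0$ is rigid. For
$f:P\to Q$ in $\cT_0$, exactness of $\ot$ gives natural isomorphisms
\[
 \Hom(Z\ot\operatorname{Coker}f,Z')\cong\Hom(Z,Z'\ot\operatorname{Ker}f^*)
 \qquad(Z,Z'\in\cZ'),
\]
compatible with tensoring on the left. Thus $\operatorname{Ker}f^*$ is dual to
$\operatorname{Coker}f$. Every morphism of $\cT_0$ is a transpose, so $\cT_0$
is closed under kernels and cokernels. Hence it is abelian.

The unit $M$ is simple, and its endomorphism ring is $\K$ by Lemma
\ref{center}. For $0\ne P\in\cT_0$, the coevaluation is therefore injective. By
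\eqref{mult}, $\rk P\cdot\rk P^*\ge1$, so $\rk P+\rk P^*\ge2$. The last sum is
additive on exact sequences, so all objects have finite length. Finally, the
dimension of $\Hom(P,Q)=\Hom(M,Q\ot P^*)$ is at most the length of $Q\ot P^*$.
\end{proof}

\begin{prop}\label{embed}
For every twist $\theta$ there are a ribbon tensor category $\cT$, a faithful
ribbon functor $\cR(w,\theta)\to\cT$, and an exact faithful monoidal functor
$\cT\to\cB$.
\end{prop}
\begin{proof}
Let $\cT_1$ be the pivotal cover of $\cT_0$ (cf.\ \cite{Sh}). Its objects are
the pairs $(P,\psi)$ with an isomorphism $\psi:P\to P^{**}$, and its morphisms
are those compatible with $\psi$. It is a braided pivotal tensor category. Let
$\ptr$ be its right partial trace, and put
$\vartheta^\pm_P=\ptr(c_{P,P}^{\pm1})$. We use the following standard facts
(cf.\ \cite[Sections 8.9--8.10]{EGNO}, \cite[Section 3.3]{TV}). We have
$\psi=u_P\vartheta^+_P$, where $u$ is the Drinfeld isomorphism of $\cT_0$. The
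family $\vartheta^+$ is a balancing, and $\vartheta^+\vartheta^-$ is a monoidal
automorphism of the identity functor. A braided pivotal category is ribbon
exactly when this automorphism is trivial. Hence the objects on which
$\vartheta^+\vartheta^-=1$ form a ribbon tensor subcategory $\cT$ of $\cT_1$.

Equip $X$ with $\psi=u_XF(\theta)$. Then $\vartheta^+_{X^{\ot n}}=F(\theta_n)$.
The morphisms of $\cT_1$ are those of $\cT_0$ which commute with $\vartheta^+$,
so $F$ lifts to a faithful balanced functor $\cC^\theta\to\cT_1$. We claim that
it preserves traces, that is, that
\[
 \Phi(x)=\ptr(F(x))-F(t(x))
\]
vanishes for $x\in C^\theta_{n+1}$. It vanishes on $1$-elementary elements,
because $\ptr(F(w))=F(\theta)$. Take $u_i,v_i$ from Lemma \ref{triangle} with
$m=1$, and put $l=r+n$. The matrix $[\Phi(u_iv_j)]$ is triangular with diagonal
entries $1_{X^{\ot r}}\ot\Phi(x)$. By \eqref{mult}, its rank over $M$ is at
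least $(r+1)\rk\Phi(x)$.

On the other hand, $[\ptr(F(u_i)F(v_j))]$ factors through
$X^{\ot(l+1)}\ot Y$, which has rank $\delta$. The matrix $[t(u_iv_j)]$ has rank
at most $\#\G^1\dim V^{l+1}$ over $\K$, as in Lemma \ref{vanish}. By the
definition of $N$ and \eqref{growth}, the rank of $[F(t(u_iv_j))]$ over $M$ is
thus at most $\#\G^1\kappa_0\beta\max_i\eta_i$. Both bounds are independent of
$r$, so $\Phi(x)=0$.

In particular $\vartheta^-_X=F(t(w^{-1}))=F(\theta)^{-1}$, so $X\in\cT$. By the
theorem of Joyal, Street and Verity, the functor $\cC^\theta\to\cT$ extends to
$\cR(w,\theta)$. Duality and braiding identify every morphism space of
$\cR(w,\theta)$ with one of $\cC^\theta$, and the extension respects these
identifications. Hence it is linear and faithful.
\end{proof}

\begin{thm}\label{main}
Let $w$ be a star-triangular face model on a strongly connected graph with at
least one edge, for instance any star-triangular vertex model.

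\textup{(1)} Over any field there are a braided tensor category and an object
$X$ in it such that, for all $n$, the map $\K B_n\to\End(X^{\ot n})$ has the
same kernel as $\rho_n$.

\textup{(2)} Suppose that $\K$ is algebraically closed of characteristic not
two, or more generally that $w$ has a twist. Then this category can be chosen
to be a ribbon tensor category, in which the invariant of framed links colored
by $X$ is the state sum \eqref{state}.
\end{thm}
\begin{proof}
Part (1) follows from Proposition \ref{braided}, since $F$ is faithful. Part
(2) follows from Lemma \ref{root}, Theorem \ref{ribbon} and Proposition
\ref{embed}.
\end{proof}

\noindent\emph{Remark.}
The map $\lambda$ is an algebraic version of the Yang--Baxter endomorphism of a
unitary $R$-matrix, studied by Cuntz and by Conti and Lechner (see \cite{CL}).
The ring $M$ takes the place of the hyperfinite factor, and \eqref{PP} that of
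the Pimsner--Popa inequality \cite{PP}. The half-braidings on $X$ and $Y$
follow the pattern of the Lyubashenko double \cite[Section 3]{Ha}.

\section{Examples}

For a vertex model, the matrices in the definition of closability are those of
the maps $\mu\mapsto t_\mu(w^{\pm1})$. So closability asks that these maps be
bijective, whereas Theorem \ref{trace} says that their images always contain
the identity. For the Ising matrix
\[
 w=1+\begin{pmatrix}0&1\\1&0\end{pmatrix}\ot\begin{pmatrix}0&1\\-1&0\end{pmatrix}
\]
over $\mathbb C$, the maps have rank $2$ instead of $4$. Here $D=1/2$, and the
twist $\sqrt2$ gives the unknot the value $\sqrt2$.

We first show that the conditions on $\K$ are needed, already in
\cite[Theorem 6.5]{Ha}.

\begin{prop}
For every non-scalar $T\in GL_2(\K)$ there is a closable vertex model $w$ of
dimension four which has a twist only if $T$ is a square in $GL_2(\K)$. In
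particular, over every field of characteristic two there is a closable model
for which $\HcA$ has no ribbon functional.
\end{prop}
\begin{proof}
Let $V^1=\K^2\oplus\K^2$, and write $u_0,u_1$ for the two copies of $u\in\K^2$.
Put
\begin{align*}
 w(u_0\ot v_0)&=v_0\ot u_0,&
 w(u_0\ot v_1)&=v_1\ot u_0+((1-T)v)_0\ot u_1,\\
 w(u_1\ot v_0)&=(Tv)_0\ot u_1,&
 w(u_1\ot v_1)&=-(Tv)_1\ot u_1 .
\end{align*}
By Zariski density, it suffices to check the braid relation for diagonal $T$
over $\overline\K$. Each strand then carries an eigenvalue of $T$. On the
indices $0,1$, the operator $w$ is the map induced on the exterior algebra by
$(x,y)\mapsto(y,\,qx+(1-q)y)$, where $q$ is the eigenvalue of the second
strand. If the second and third strands carry $q$ and $q'$, both sides of the
braid relation are induced by
\[
 (x,y,z)\mapsto\bigl(z,\ q'y+(1-q')z,\ qq'x+(1-q)q'y+(1-q')z\bigr).
\]

In block form, we compute
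\begin{align*}
 t_\mu(w)&=\begin{pmatrix}\mu_{00}+(1-T)\mu_{11}&T\mu_{01}\\
   \mu_{10}&-T\mu_{11}\end{pmatrix},\\
 t_\mu(w^{-1})&=\begin{pmatrix}\mu_{00}&\mu_{01}\\
   \mu_{10}T^{-1}&\mu_{00}(1-T^{-1})-\mu_{11}T^{-1}\end{pmatrix}.
\end{align*}
Both maps are bijective, so $w$ is closable. Taking
$\mu=\operatorname{diag}(T^{-1},-T^{-1})$ gives
$D^{-1}=\operatorname{diag}(T,T)$.

By \eqref{nat}, an element of $C_1$ commutes with every operator
$y\mapsto(\phi\ot1)w(y\ot v_1)$, where $\phi$ is a linear form on $V^1$. Choose
$v$ with $v$ and $Tv$ independent. Let $\phi$ vanish on the first summand and
on $v_1$, with $\phi((Tv)_1)=-1$. The operator is then the projection onto the
second summand. So a twist restricts to a square root of $T$ on that summand.

In characteristic two, take $T=1+z$ with $z\ne0=z^2$. A square root commutes
with $T$, so it is of the form $a+bz$. But $(a+bz)^2$ is a scalar. The last
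assertion now follows from Remark (2) of Section 4.
\end{proof}

Next we show that our link invariants cannot in general be obtained by
verifying Turaev's axioms for an invertible $\mu$.

\begin{prop}\label{noenh}
If $\operatorname{char}\K\ne2$, there is a vertex model of dimension four with
$w^2=1$, and hence $D=1$, such that no solution of $t_\mu(w)=1$ satisfies
$(\mu\ot\mu)w=w(\mu\ot\mu)$.
\end{prop}
\begin{proof}
Let $V^1=P\oplus Q$, where $P$ has the basis $p_0,p_1$ and $Q=\K^2$. Let
$h=\operatorname{diag}(1,-1)$ and $z=\left(\begin{smallmatrix}0&1\\0&0
\end{smallmatrix}\right)$ act on $Q$. Define $J:P\ot Q\to Q\ot P$ by
\[
 J(p_0\ot q)=q\ot p_0,\qquad J(p_1\ot q)=hq\ot p_1+zq\ot p_0 .
\]
Let $w$ be $J$ on $P\ot Q$, $J^{-1}$ on $Q\ot P$, the identity on $Q\ot Q$, and
$p_i\ot p_j\mapsto(-1)^{ij}p_j\ot p_i$ on $P\ot P$. Then $w^2=1$, so the fixed
space of $(w_1w_2)^3$ is stable under $w_1$ and $w_2$. It thus suffices to
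check the braid relation on $P^{\ot3}$, $Q^{\ot3}$, $P\ot Q\ot Q$ and
$P\ot P\ot Q$. The first three cases are immediate. The last amounts to
$z^2=0$ and $hz=-zh$.

Suppose that $t_\mu(w)=1$, and let $\mu_P,\mu_Q$ be the diagonal blocks of
$\mu$. The diagonal blocks of this equation give
$\mu_P=\operatorname{diag}(1,-1)$ and $\Tr\mu_Q=1$. If $\mu\ot\mu$ commutes
with $w$, then $J(\mu_P\ot\mu_Q)=(\mu_Q\ot\mu_P)J$. Applied to $p_1\ot q$, this
says that $\mu_Q$ commutes with $h$ and anticommutes with $z$. So $\mu_Q$ is a
multiple of $h$, which contradicts $\Tr\mu_Q=1$.
\end{proof}

Finally, strong connectivity cannot be replaced by connectivity, even for
graphs without sinks and sources.

\begin{prop}
If $\operatorname{char}\K\ne2$, Theorem \textup{\ref{main} (1)} fails for a
model on the graph with a loop $a$ at the vertex $1$, a loop $b$ at the vertex
$2$, and an edge $e$ from $1$ to $2$.
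\end{prop}
\begin{proof}
Let $w$ fix $aa$ and $bb$ and interchange $ae$ and $eb$. On $V^n_{12}$ the
$w_i$ act as the adjacent transpositions of the $n$ positions of $e$, so $w$ is
star-triangular. The idempotent $f=(1-w)/2$ is nonzero, while $f\ot f=0$. In a
braided tensor category with the same relations among braids, the image $P$ of
$f$ would satisfy $P\ne0$ and $P\ot P=0$. This is impossible, because $P$ is a
retract of $P\ot P^*\ot P\cong P\ot P\ot P^*$.
\end{proof}

\end{document}
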